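\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\db}{\bar{\partial}}
\newcommand{\bp}{\bar{\psi}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}

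\begin{document}

\title[Principal parts by the method of images]{Principal parts in the
$\db$-Neumann problem on Henkin--Leiterer domains by the method of images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a bounded domain $D\subset\mathbb{C}^n$, $n\ge3$, and a Hermitian
metric on $\mathbb{C}^n$. The metric determines the spaces $L^2_{0,q}(D)$, the
adjoint $\db^*$ of $\db$, and the self-adjoint operator
\[
\square=\db\db^*+\db^*\db .
\]
If $D$ is pseudoconvex and $q\ge1$, then by H\"ormander's theorem \cite{Ho}
$\square$ has a bounded inverse $N_q$ on $L^2_{0,q}(D)$, and $\db N_q$ and
$\db^*N_q$ are bounded as well. We are concerned with the leading
singularities of these three operators on the following domains.

\begin{defn}
$D$ is called a Henkin--Leiterer domain if, near $\partial D$, it is the set
where a smooth strictly plurisubharmonic function $r$ is negative.
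\end{defn}

As in \cite{EL}, $r$ is assumed to be a Morse function. Near $\partial D$ it
then has only finitely many critical points, all lying on $\partial D$. The
metric is a Levi metric, that is,
\[
ds^2=\sum r_{j\bar k}\,d\zeta_j\,d\bar\zeta_k\qquad\text{near }\partial D,
\]
and $\gamma=|\partial r|$. A double form $\cK(\zeta,z)$ is the kernel of the
operator
\[
Kf(z)=\int_D f(\zeta)\wedge*\,\overline{\cK(\zeta,z)} .
\]
We write $\cK^*(\zeta,z)=\overline{\cK(z,\zeta)}$. Thus $r,\gamma$ are taken
at $\zeta$, and $r^*,\gamma^*$ at $z$.

For smooth boundaries Lieb and Range \cite{LR86,LR87} obtained the leading
terms of the three operators from Cauchy--Fantappi\`e forms; see also
\cite{LM}. Ehsani \cite{Eh} extended their integral representation to
Henkin--Leiterer domains, and from it Ehsani and Lieb deduced the following
result \cite[Main Theorem 1 and Theorem 8.2]{EL}. The operators $N_q^0$ and
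$\bT_q$ have explicit kernels $\cN_q$ and $\cT_q$, recalled in
Section~\ref{geo}. A principal part of $A$ is, roughly, an operator which
differs from $A$ by a more strongly smoothing one, once both are multiplied by
a high power of $\gamma$. The definition is in Section~\ref{zop}.

\begin{main}[Ehsani--Lieb]\label{mainpp}
Let $1\le q\le n-3$. Then

$a)$ $N_q$ has the principal part $N_q^0$, of type $2$;

$b)$ $\db^*N_q$ has the principal part $\bT_{q-1}$, of type $1$;

$c)$ $\db N_q$ has the principal part $\bT_q^*$, of type $1$.
\end{main}

Our purpose is to give a short, direct proof. It also yields $a)$ and $b)$ for
$q=n-2$, and it gives the estimates of \cite[Main Theorem 3]{EL} in a stronger
form. (The weights there are $\gamma^{3(n+2)}$ on the left and $\gamma^2$ on
the right.)

\begin{main}\label{mainest}
Let $1\le q\le n-2$, $p\ge2$ and $\frac1s>\frac1p-\frac1{n+1}$. For
$f\in L^2_{0,q}(D)$ and $(0,q)$-forms $u\in\Dom(\square)$,
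\[
\|\gamma^nN_qf\|_{L^s}\lesssim\|\gamma^nf\|_{L^p}+\|f\|_{L^2},\qquad
\|\gamma^nu\|_{L^s}\lesssim\|\gamma^n\square u\|_{L^p}+\|u\|_{L^2}.
\]
\end{main}

The statement on the Bergman projection which \cite{EL} quotes from earlier
work is not considered here.

The only previous proof known to us starts from the
Bochner--Martinelli--Koppelman and homotopy formulas on smooth subdomains. It
needs a cancellation of singularities, and a density theorem of Henkin and
Iordan for the passage to $D$; all this is in \cite{Eh}. Then both $\db\cN_q$
and $\db^*\cN_q$ are compared, component by component, with the kernels of
that representation. We use none of these results. Instead we solve the
boundary value problem directly, up to a smoothing error. Three observations
keep the calculation short.
\begin{enumerate}
\item Only the region $|\zeta-z|<\varepsilon\gamma(z)$ matters, and there the
boundary is uniformly smooth after a dilation. A parametrix supported in this
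region never meets the singular points, so no exhaustion is needed.
\item The sums in $\cN_q$ and $\cT_q$ come from one integral, \eqref{G} below,
whose integrand is harmonic to leading order. The boundary operator turns the
integrand into a derivative with respect to the variable of integration.
\item Because $N_q$ is self-adjoint, a single comparison with $\cT_q$ gives
both $b)$ and $c)$.
\end{enumerate}

The integral in (2) is a complex version of the classical half-line of images
for the oblique derivative and Robin problems; see \cite[\S6.7]{GT} and
\cite{OGP}. Explicit Neumann kernels on model domains are due to Phong
\cite{Ph}, Stanton \cite{St}, and Harvey and Polking \cite{HP}. For smooth
domains the approach through a parametrix goes back to \cite{GS,Ph}; see also
\cite{Ch}. The region in (1) was used by Schmalz \cite{Sc} to estimate
integrals. Lemmas \ref{taylor} and \ref{ident} are versions of identities of
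Lieb and Range (compare \cite[\S4]{EL}). The integration in Lemma \ref{local}
follows \cite{Eh}, and the final iteration follows \cite{LR87,EL}. We prove
all of these in the form in which we need them.

\section{Geometric data and kernels}\label{geo}

The operators $\partial$, $\db$, $\square$, $*$ and the formal adjoint
$\vartheta$ of $\db$ act on $\zeta$ unless they carry an index $z$. We put
$w=\zeta-z$ and write $\cE_j$ for anything smooth which is $O(|w|^j)$. We
continue $-r$ and $\gamma$ from a collar of the boundary to the rest of $D$ as
smooth positive functions. The function $\gamma$ is Lipschitz. By the Morse
condition it is comparable, near each critical point, to the distance from
that point, and
\begin{equation}\label{symb}
|D^\alpha\gamma|\lesssim\gamma^{1-|\alpha|},\qquad
|D^\alpha r|\lesssim\gamma^{2-|\alpha|}.
\end{equation}
The kernels are built from the following functions.
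\begin{enumerate}
\item $\rho^2$ is smooth, positive off the diagonal, and near the diagonal
equal to the squared geodesic distance. In the collar,
$\rho^2=\sum r_{j\bar k}w_j\bar w_k+\cE_3$.
\item $P=\rho^2+2rr^*/(\gamma\gamma^*)$.
\item $\Phi=F-r$. Near the boundary diagonal the support function $F$ is
holomorphic in $z$ and agrees with the Levi polynomial to second order:
\[
F=\sum r_j(\zeta)w_j-\tfrac12\sum r_{jk}(\zeta)w_jw_k+\cE_3 .
\]
Away from the boundary diagonal $\Phi$ is smooth and has no zeros.
\item $\psi(\zeta,z)=\Phi(z,\zeta)$, which is holomorphic in $\zeta$ near the
boundary diagonal.
\end{enumerate}

\begin{lemma}\label{taylor}
Near the boundary diagonal,
\begin{equation}\label{T}
\psi+\bp+r+r^*=\rho^2+\cE_3,\qquad \overline\Phi=\psi+\cE_3 .
\end{equation}
Hence $|\Phi|\simeq|\psi|\ge\operatorname{Re}\psi\gtrsim\rho^2+|r|+|r^*|$
there, for $\zeta,z\in\overline D$.
\end{lemma}

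\begin{proof}
Let $h=\sum r_j(z)w_j+\frac12\sum r_{jk}(z)w_jw_k$. Modulo $\cE_3$, Taylor's
formula at $z$ gives $\psi=-h-r^*$, $r=r^*+h+\bar h+\rho^2$ and $F=h+\rho^2$.
\end{proof}

Differentials in $\zeta$ commute with differentials in $z$. By means of the
metric we regard a kernel as a linear map from forms at $z$ to forms at
$\zeta$, so that
\[
K^*\varphi(\zeta)=\int_D\cK(\zeta,z)\varphi(z)\,dV(z).
\]
Let $\kappa=-\frac12\db\partial_z\rho^2$ and $\kappa_q=\kappa^q/q!$. On the
diagonal $\kappa_q$ is the identity on $(0,q)$-forms. Put
\[
\Gamma_{0q}=c_n\rho^{2-2n}\kappa_q,\qquad c_n=\frac{(n-2)!}{2\pi^n},\qquad
b_\mu=\binom{n-2-\mu}{q}\Big/\binom{n-2}{q}.
\]
Sums over $\mu$ always run from $0$ to $n-2-q$. Split $\kappa=\tau+\nu$
orthogonally, $\tau$ being the part which contains neither $\db r(\zeta)$ nor
$\partial r(z)$. For $1\le q\le n-2$ the kernel of $N_q^0$ is
\begin{equation}\label{N}
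\begin{split}
\cN_q=\Gamma_{0q}&+c_n\Bigg(\frac{\gamma^2}{2}\sum_\mu
\frac{\mu+1}{n-2-\mu}\,\frac{b_\mu}{\overline\Phi^{\mu+2}P^{n-2-\mu}}
+\frac{\gamma}{\gamma^*}\frac{\Phi}{\overline\Phi P^{n-1}}\Bigg)
\frac{\tau^q}{q!}\\
&-\frac{c_n}{P^{n-1}}\,\frac{\tau^{q-1}\wedge\nu}{(q-1)!}.
\end{split}
\end{equation}
For $0\le q\le n-2$ consider the Cauchy--Fantappi\`e forms
\begin{align*}
C_q&=\frac{\partial r\wedge\partial\rho^2}{(2\pi i)^n}\wedge\sum_\mu
\binom{n-2-\mu}{q}
\frac{(\db\partial r)^\mu\wedge(\db\partial\rho^2)^{n-2-q-\mu}\wedge
(\db_z\partial\rho^2)^q}{\Phi^{\mu+1}P^{n-1-\mu}},\\
\Omega&=\frac{\partial r\wedge(\db\partial r)^{n-1}}{(2\pi i)^n\Phi^n},
\end{align*}
and set $\cL_q=-(-1)^{q(q-1)/2}*\overline{C_q}$, $\cL_{-1}=0$. The kernel of
$\bT_q$ is
\begin{equation}\label{Tq}
\cT_q=\vartheta\cL_q-\partial_z\cL_{q-1}+\db\Gamma_{0q}-[*\overline\Omega]_0 .
\end{equation}
Here and later, \emph{a term in brackets $[\ ]_0$ is present only if $q=0$}.
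Away from the boundary diagonal, the terms not involving $\Gamma_{0q}$ are cut
off by smooth patching functions, whose choice will not matter.

\begin{remark}
These are the kernels of \cite[\S4 and Proposition 5.1]{EL}, normalized as in
the computations of that paper; some of its displayed definitions differ
slightly. The factor $(-2)^{-q}/q!$ is needed to make $\Gamma_{0q}$ a
parametrix. The sign of $\cL_q$, its binomial coefficients, and the use of $P$
in place of $\rho^2$ in its denominators are those of \cite[Lemma 4.4]{EL}.
\end{remark}

\section{Admissible and local kernels}\label{admis}

We first recall the classes of \cite{EL}. The symbol $\xi_k$ denotes a
function of $\zeta$ with $|D^\alpha\xi_k|\lesssim\gamma^{k-|\alpha|}$, and
$\sigma_j$ a smooth form on $D\times D$ with
$|D^\alpha\sigma_j|\lesssim\rho^{j-|\alpha|}$ for $|\alpha|\le j$. A
\emph{monomial of degree $b$} is a product with integer exponents
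\[
\fm=\Phi^{t_1}\overline\Phi^{t_2}\bp^{t_3}\psi^{t_4}r^lr^{*l'},\qquad
l,l'\ge0,\quad b=t_1+\dots+t_4+l+l' .
\]
Kernels are considered only where $\gamma\gamma^*\ne0$, since already $\tau$
has no limit at the critical points.

\begin{defn}
A kernel which is smooth off the boundary diagonal is \emph{admissible of type
$\ge m$} if it is a finite sum of terms $\xi_N\xi_M^*\sigma_jP^{-k}\fm$ with
$N,M,j,k\ge0$, $t_1+\dots+t_4\le0$, $b\le1$ and
\begin{equation}\label{type}
2n+j-2k+2b+\min\{2,-b,N+M\}\ge m .
\end{equation}
Sums of kernels $\sigma_j\rho^{-2k}$ with $2n+j-2k\ge m$ are \emph{isotropic
of type $\ge m$}.
\end{defn}

We shall compute in a simpler class, in which no powers of $\gamma$ appear.
Fix a small $\varepsilon>0$ and let
\[
V=\{(\zeta,z)\in\overline D\times D:|w|<\varepsilon\gamma^*\},\qquad
\chi=\chi_0\big(|w|/(\varepsilon\gamma^*)\big),
\]
where $\chi_0$ is smooth, equal to $1$ near $0$ and equal to $0$ on
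$[\frac12,\infty)$. On $V$ we have $\gamma\simeq\gamma^*$.

\subsection*{The unit of length}
Given $z$, put $\ell=\gamma(z)/\sqrt2$. Divide the coordinates by $\ell$, and
$r$ and $ds^2$ by $\ell^2$. The new metric is a Levi metric for the new
defining function. The functions $\rho,\gamma$ are divided by $\ell$, and
$\Phi,\psi,P$ by $\ell^2$. The matrices of $\cN_q$ and $\cT_q$ are multiplied
by $\ell^{2n-2}$ and $\ell^{2n-1}$. \emph{Until the end of Section
\ref{struct}, all calculations at $(\zeta,z)\in V$ are made in these units.}
In particular $\gamma^*=\sqrt2$.

We write $O_j$ for a function or form on $V$ which in these units satisfies
\[
|D^\alpha O_j|\lesssim\rho^{\max(j-|\alpha|,0)}\quad\text{for all }\alpha,
\]
uniformly in $z$. By \eqref{symb} it is immaterial whether $\ell$ is held
fixed in the $z$-derivatives. Also by \eqref{symb}, the functions
$r,r^*,\gamma^{\pm1},\Phi,\psi,P$ and the coefficients of the metric are
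$O_0$. By Taylor's formula $\gamma=\sqrt2+O_1$, and the remainders in
\eqref{T} are $O_3$.

\subsection*{Orders}
Put $d=\sqrt P$ and $\delta=|\psi|$. From Lemma \ref{taylor} and
$|\psi|\lesssim\rho+\min(|r|,|r^*|)$ we get
\begin{equation}\label{dd}
d^2\lesssim\delta\lesssim d .
\end{equation}
We give a term $O_jP^{-k}\fm$, with $k\ge0$ and $\fm$ of degree $b$, the
\emph{order} $d^{j-2k}\delta^b$. It is bounded by a multiple of its order. The
symbol $O(d^a\delta^b)$ always means a finite sum of such terms whose orders
$d^{a'}\delta^{b'}$ are dominated by $d^a\delta^b$ by virtue of \eqref{dd};
explicitly,
\[
a'+b'\ge a+b,\qquad a'+2b'\ge a+2b .
\]
Orders multiply. First derivatives of $P$ are $O(d)$. So a derivative costs at
most a factor $1/d$ when it falls on $O_j$ or $P$, and at most $1/\delta$ in
any case. We abbreviate
\[
\cS_m=O(d^{m+2-2n}\delta^{-2}).
\]
Note that $O(d^{m-2n})\subset O(d^{m+1-2n}\delta^{-1})\subset\cS_m$. Where $z$
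stays away from $\partial D$, all these classes simply mean $O_0$.

\begin{defn}
Let $m\in\{1,2,3\}$ and $e\in\mathbb Z$. A kernel supported in $\supp\chi$ is
\emph{local of type $m$ and weight $e$} if its matrix in the original
coordinates is $\ell^{e-2n}$ times a sum of an $\cS_m$ and of terms
$O_j\rho^{-2k}$ with $2n+j-2k\ge m$. The same words are applied to its
operator.
\end{defn}

Let $\cI$ be the distribution kernel of the identity. The principal symbol of
$\square$ is half that of the Laplace--Beltrami operator. Freezing
coefficients at $z$ therefore gives the standard fact that
\begin{equation}\label{interior}
\square(\chi\Gamma_{0q})-\cI\quad\text{is local of type $1$ and weight $0$.}
\end{equation}
A form is called \emph{tangential} if the adjoint of $\db r\wedge$ annihilates
it. The next three sections are devoted to the following theorem, from which
the main theorems follow quickly.

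\begin{thrm}\label{par}
For $0\le q\le n-2$ there is a kernel $\cK_q$ supported in $\supp\chi$, with
$\cK_q-\chi\Gamma_{0q}$ smooth on $\overline D\times D$, which has the
following properties.

$i)$ $\cK_q$ and $\db\cK_q$ are tangential for $\zeta\in\partial D$.

$ii)$ $\db\cK_q$ and $\vartheta\cK_q$ are local of type $1$ and weight $1$. If
$q\ge1$, then $\cK_q$ is local of type $2$ and weight $2$.

$iii)$ $\square\cK_q=\cI-\cR_q-[\chi\cB]_0$, where $\cR_q$ is local of type
$1$ and weight $0$, and $\db(\chi\cB)$ is local of type $1$.

$iv)$ $\db\cK_q-\chi\cT_q$ is local of type $2$ and weight $1$. If $q\ge1$,
then $\cK_q-\chi\cN_q$ is local of type $3$ and weight $2$.
\end{thrm}

\section{Preliminary calculations}\label{prelim}

Let $z$ be close to $\partial D$, and let $(r^{j\bar k})$ be the inverse of
the Levi matrix. Put
\[
\{f,g\}=\sum r^{j\bar k}\,\partial_jf\,\db_kg,\qquad
\Delta=\sum r^{j\bar k}\partial_j\db_k,\qquad Bg=\{r,g\}.
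\]
On functions $\square=-2\Delta$, and $|\db f|^2=2\{\bar f,f\}$. In particular
$Br=1+O_1$. If $\iota$ denotes contraction with the vector field $B$, then $u$
is tangential exactly when $\iota u=0$. The Levi metric is K\"ahler, and
$\nabla$ denotes its connection.

\begin{lemma}\label{robin}
If a $(0,q)$-form $u$ is tangential on an open set, then
$\iota\db u=(\nabla_B+q)u$ there.
\end{lemma}

\begin{proof}
$B$ arises from $\partial r$ by raising the index, and
$\nabla_{\bar k}r_j=r_{j\bar k}$ is the metric. Hence
$\nabla_{\bar k}B=\db_k$. Differentiating $\iota u=0$ gives
$\iota\nabla_{\bar k}u=-\db_k\lrcorner\,u$. Since
$\db u=\sum d\bar\zeta_k\wedge\nabla_{\bar k}u$, we obtain
$\iota\db u=\nabla_Bu+\sum d\bar\zeta_k\wedge(\db_k\lrcorner\,u)
=\nabla_Bu+qu$.
\end{proof}

\begin{lemma}\label{ident}
There is a function $\eta=O_2$ such that
\begin{align*}
\partial\psi&=-\partial r+O_1,& B\rho^2&=\bp+r+O_2,\\
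\{\psi,P\}&=\psi-\eta+O(d\delta),& BP&=P-\psi+\eta+O(d\delta),\\
\{P,P\}&=P+O(d^3),& \Delta P&=n+O(d).
\end{align*}
\end{lemma}

\begin{proof}
We have $\sum_kr^{j\bar k}\db_k\rho^2=w_j+O_2$. It follows that
$\{\rho^2,\rho^2\}=\rho^2+O_3$, that $\Delta\rho^2=n+O_1$, and that
\[
\eta:=\psi+r^*-\{\psi,\rho^2\}=O_2,
\]
because $\psi+r^*$ is holomorphic in $\zeta$ and vanishes at $z$.
Differentiation of \eqref{T} gives
$\partial r=\partial\rho^2-\partial\psi+O_2$. Therefore
\[
B\rho^2=\rho^2-\psi-r^*+\eta+O_3=\bp+r+O_2 .
\]
This proves the first line. As $P=\rho^2+(1+O_1)rr^*$, we have
$\Delta P=n+O(d)$ and
\begin{equation}\label{dP}
\db P=\db\rho^2+r^*\db r+O(d\delta).
\end{equation}
The second line follows, since $\{\psi,r\}=-1+O_1$ and $Br=1+O_1$. Finally,
$2\operatorname{Re}B\rho^2=r-r^*+O_2$ by \eqref{T}, so
$\{P,P\}=\rho^2+r^*(r-r^*)+r^{*2}+O(d^3)=P+O(d^3)$.
\end{proof}

For $t\ge0$ put
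\[
W=P+t\psi,\qquad H=(\bp+t)W^{-n}.
\]
On the unit ball $W$ is a multiple of the squared distance to a complex point
which, for $t=0$, is the mirror image of $z$; one may think of $H$ as a dipole
at that point. For $0\le q\le n-2$ we define
\begin{equation}\label{G}
\begin{split}
G&=(n-1)\int_0^\infty\Big((1+t)^{n-2-q}H
-\Big[\frac{\psi^{-n}}{1+t}\Big]_0\Big)\,dt,\\
J&=(n-1)\int_0^\infty(1+t)^{n-2-q}\,W^{-n}\,dt .
\end{split}
\end{equation}
Since $\operatorname{Re}\psi>0$, Euler's beta integral gives
\begin{equation}\label{beta}
\int_0^\infty\frac{t^\mu\,dt}{W^k}
=\frac{\mu!\,(k-2-\mu)!}{(k-1)!}\,\frac1{\psi^{\mu+1}P^{k-1-\mu}},
\qquad 0\le\mu\le k-2 .
\end{equation}
Expanding $(1+t)^{n-2-q}$, we find
\begin{equation}\label{sums}
J=\sum_\mu\frac{b_\mu}{\psi^{\mu+1}P^{n-1-\mu}},\qquad
G=\bp J+\sum_\mu\frac{\mu+1}{n-2-\mu}\,
\frac{b_\mu}{\psi^{\mu+2}P^{n-2-\mu}} .
\end{equation}
For $q=0$ the term $\mu=n-2$ of the last sum is to be replaced by
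$(n-1)\psi^{-n}(\log(\psi/P)+\mathrm{const})$.

Indices $P,\psi,\bp$ will denote partial derivatives with respect to these
quantities, regarded as independent variables. From \eqref{G} and
\eqref{sums},
\begin{equation}\label{GJ}
J=\frac1{\psi P^{n-1}}+\cS_2,\qquad G_{\bp}=J,\qquad
G_P=J_\psi+\bp J_P=O(d^{2-2n}\delta^{-2}),
\end{equation}
and $G=\cS_2$ if $q\ge1$.

\begin{lemma}\label{key}
For $0\le q\le n-2$,
\begin{align*}
\Delta G&=-\eta G_{P\psi}+\cS_1,\\
(B+q)G&=(n-1)\big(\bp P^{-n}-[\psi^{-n}]_0\big)+\eta G_P
+O(d^{3-2n}\delta^{-1}).
\end{align*}
\end{lemma}

\begin{proof}
We differentiate under the integral sign. The bracket in \eqref{G} is
holomorphic, so $\Delta$ and $B$ annihilate it. All remainders below are
combinations of terms $t^iW^{-k}$ with $k-i\ge n$, and \eqref{beta} applies to
their products with $(1+t)^{n-2-q}$. By that formula, orders may be computed
under the integral, counting $W$ as $d^2$ and both $t$ and $dt$ as
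$d^2/\delta$. In this count $1+t=O(1)$ and $\bp+t=O(d^2/\delta)$.

Since $\psi$ is holomorphic,
\[
\Delta H=(\bp+t)\Big(n(n+1)\frac{\{W,P\}}{W^{n+2}}
-n\frac{\Delta P}{W^{n+1}}\Big)-n\frac{\{W,\bp\}}{W^{n+1}} .
\]
Lemma \ref{ident} and $\{P,\bp\}=\overline{\{\psi,P\}}$ give
\[
\{W,P\}=W-t\eta+O(d^3),\qquad \{W,\bp\}=\bp+t+O(d^3/\delta).
\]
The leading terms cancel, as $n(n+1)-n^2-n=0$. What is left is
$\Delta H=-\eta H_{P\psi}+O(d^{1-2n}\delta^{-1})$, and the first formula
follows by integration.

Next, $BH=-W^{-n}+(P-\psi+\eta)H_P+O(d^{1-2n})$ by Lemma \ref{ident}. Insert
\[
P-\psi=W-(1+t)\psi,\qquad WH_P=-nH,\qquad \psi H_P=\partial_tH-W^{-n},
\]
and use $tW^{-n}=H+O(d^{1-2n})$. This gives
\[
BH=-(n-1)H-(1+t)\partial_tH+\eta H_P+O(d^{1-2n}),
\]
and therefore
\[
(1+t)^{n-2-q}\big((B+q)H-\eta H_P\big)
=-\partial_t\big((1+t)^{n-1-q}H\big)+O(d^{1-2n}).
\]
The function $(1+t)^{n-1-q}H$ equals $\bp P^{-n}$ at $t=0$ and tends to
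$[\psi^{-n}]_0$ as $t\to\infty$. This proves the second formula.
\end{proof}

\section{The parametrix}\label{constr}

We now construct $\cK_q$ and prove $i)$--$iii)$ of Theorem \ref{par}. Let
$\Pi$ be the orthogonal projection onto the tangential forms at $\zeta$, and
$\Pi'=1-\Pi$. Put $U=\Pi\kappa_q$, $U'=\Pi'\kappa_q$ and
\begin{align*}
\cK^0&=(\rho^{2-2n}+G)\,U+(\rho^{2-2n}-P^{1-n})\,U',\\
E&=\eta G_PU+G\,\nabla_BU-[(n-1)\psi^{-n}]_0 .
\end{align*}
For $q=0$ we have $U=1$, $U'=0$ and $\nabla_BU=0$, so no logarithm occurs in
$E$. Thus $E=\cS_2$ for all $q$. We shall see that $E$ accounts for the
leading error of $\cK^0$ both in the boundary condition and in the
differential equation, so that one correction removes both.

On the support of a derivative of $\chi$, the functions $\rho$, $P$ and
$\operatorname{Re}\psi$ are bounded below. Any term containing such a
derivative, even one with a logarithm, is therefore $O_j$ for every $j$. It
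belongs to all our classes.

\subsection*{The boundary conditions}
The coefficient of $U'$ in $\cK^0$ vanishes for $\zeta\in\partial D$, so
$\cK^0$ is tangential there. Since $\db r\wedge U'=0$, this term does not
contribute to $\db(\chi\cK^0)$ on $\partial D$ either. To the other term we
apply Lemma \ref{robin}. On $\partial D$ we have $\rho^2=P$ and, by Lemma
\ref{ident},
\[
(B+q)\rho^{2-2n}=-(n-1)\bp P^{-n}+O(d^{2-2n}).
\]
This cancels the first term of $(B+q)G$ in Lemma \ref{key}. Hence there is a
kernel $E'=O(d^{3-2n}\delta^{-1})$, supported in $\supp\chi$, with
\[
\iota\db(\chi\cK^0)=\chi E+E'\qquad\text{for }\zeta\in\partial D .
\]
With $\tilde r=r/Br$ we define
\begin{equation}\label{K}
\cK_q=c_n\big(\chi\cK^0-\tilde r\,(\chi E+E')\big);
\end{equation}
in the original units this is multiplied by $\ell^{2-2n}$. The form
$Y=\chi E+E'$ is tangential on $\partial D$, because $\iota^2=0$. So
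$\iota\db(\tilde rY)=\iota(\db r\wedge Y)/Br=Y$ on $\partial D$, and $i)$
follows.

\subsection*{First derivatives}
Let $X$ be a coefficient of $E$ or, for $q\ge1$, the function $G$. By
\eqref{sums}, $X$ is at most linear in $\bp$, and it is still an $\cS_2$ if
$\bp$ is counted as $d$. Hence a derivative costs only $1/d$ unless it falls
on $\psi$. With $\db\psi=0$ and $\partial\psi=-\partial r+O_1$ we get
\begin{equation}\label{rule}
\db X=\cS_1,\qquad \partial X=-X_\psi\,\partial r+\cS_1,\qquad
O(d)X_\psi=\cS_1 .
\end{equation}
Thus $\db(GU)=\cS_1$; for $q=0$ this is immediate from \eqref{GJ}. Also
$\vartheta(GU)=\cS_1$, because the term $G_\psi\partial r$ contributes a
multiple of $\iota U=0$. First derivatives of $P^{1-n}U'$ are $O(d^{1-2n})$.
Finally,
\begin{equation}\label{corr}
\tilde rY=O(d^{4-2n}\delta^{-1})\subset\cS_3,\quad
\text{and its first derivatives are }\cS_2 .
\end{equation}
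This proves $ii)$.

\subsection*{The differential equation}
We compute modulo $\cS_1$. As $\tilde rE'=O(d^{3-2n})$, its second derivatives
are $\cS_1$. On a K\"ahler manifold $\square$ is half the Hodge Laplacian, so
for a function $g$ and a form $u$
\[
-\tfrac12\square(gu)=(\Delta g)u+\{g,u\}+\{u,g\}-\tfrac12g\,\square u,
\]
where $u$ is differentiated covariantly in the braces. By Lemma \ref{ident},
\[
\Delta P^{1-n}=(n-1)P^{-n-1}\big(n\{P,P\}-P\Delta P\big)=O(d^{1-2n}),
\]
whence $\square(P^{1-n}U')\equiv0$. Lemma \ref{key} and \eqref{rule} give
\[
-\tfrac12\square(GU)\equiv-\eta G_{P\psi}U-G_\psi\nabla_BU
=-E_\psi+[n(n-1)\psi^{-n-1}]_0 .
\]
Every second-order term of $\square$ contains an antiholomorphic derivative.
So $\square E=O(\delta^{-1})\cS_1$ by \eqref{rule}, and
$\tilde r\,\square E\equiv0$. Using \eqref{rule} again, and
$B\tilde r=1+O(\delta)$, we find
\[
-\tfrac12\square(\tilde rE)\equiv\{E,\tilde r\}\equiv-E_\psi .
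\]
The two terms $E_\psi$ cancel in $\square\cK_q$. Together with
\eqref{interior} this gives the equation in $iii)$, with
$\cB=n!\,\pi^{-n}\psi^{-n-1}$. Since $\cB$ is holomorphic in $\zeta$, the
kernel $\db(\chi\cB)=\cB\,\db\chi$ is local of type $1$.

So far $z$ was close to $\partial D$. To define $\cK_q$ for all $z\in D$,
multiply $\cK_q-\chi\Gamma_{0q}$ and $\cB$ by a patching function of $z$ which
equals $1$ near $\partial D$. Where this function is not $1$, the support of
$\chi(\cdot,z)$ stays away from $\partial D$, provided $\varepsilon$ is small.
There $i)$ is void and only smooth terms are changed.

\section{Comparison with the kernels $\cN_q$ and $\cT_q$}\label{struct}

It remains to prove $iv)$. By \eqref{T},
$1/\overline\Phi=(1+O(d))/\psi$ and $\Phi=(1+O(d))\bp$. Moreover
$\gamma=\sqrt2+O_1$,
\[
\tau^q/q!=U+O_1,\qquad \tau^{q-1}\wedge\nu/(q-1)!=U'+O_1,
\]
and $\bp J=\bp\psi^{-1}P^{1-n}+\cS_3$. Comparing \eqref{N} with \eqref{sums},
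we see that $\cN_q=c_n\cK^0+\cS_3$. In view of \eqref{corr}, this proves the
assertion about $\cN_q$.

The assertion about $\cT_q$ follows from \eqref{Tq}, \eqref{corr} and the next
lemma, since $*\overline\Omega=O(\delta^{-n})\subset\cS_2$.

\begin{lemma}
$\vartheta\cL_q-\partial_z\cL_{q-1}=c_n\db(GU-P^{1-n}U')+\cS_2$ for
$0\le q\le n-2$.
\end{lemma}

\begin{proof}
We compute modulo $\cS_2$, identifying forms at $z$ and at $\zeta$ through the
coordinates. Each term of the computation is an $\cS_1$, so factors $1+O_1$,
such as $\kappa_q$, may be dropped.

Let $x=\Pi\db\rho^2$. By \eqref{dP}, its counterpart in $z$, and \eqref{T},
$\db P+\db_zP=-(\psi+\bp)\db r+O(d^2)$. With Lemma \ref{ident} we obtain
\begin{equation}\label{x}
\begin{gathered}
\db P=x-\psi\,\db r+O(d^2),\qquad \db_zP=-x-\bp\,\db r+O(d^2),\\
|x|^2=2P-2|\psi|^2+O(d^3).
\end{gathered}
\end{equation}
Denote exterior multiplication by $x$ and by $\db r$ by $\bx$ and $\by$, and
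their pointwise adjoints by $\bx^\dagger$ and $\by^\dagger$. Then $\bx$
anticommutes with $\by$ and $\by^\dagger$, and
\[
\bx\bx^\dagger+\bx^\dagger\bx=|x|^2,\qquad
\by^\dagger\by=2\Pi+O_1,\qquad \by\by^\dagger=2\Pi'+O_1 .
\]

The tangential part of $\db G=G_P\db P+J\db\bp$ is $\equiv G_Px$. The normal
part is $(BG/Br)\db r\equiv(n-1)\bp P^{-n}\db r$, by Lemma \ref{key}. With
\eqref{GJ} this gives
\begin{equation}\label{right}
\db(GU-P^{1-n}U')\equiv J_\psi\,\bx\Pi
+\frac{n-1}{\psi P^n}\big(|\psi|^2\by-\bp\,\bx\Pi+\psi\,\bx\Pi'\big).
\end{equation}

We turn to $\cL_q$. The K\"ahler form is $\frac i2\partial\db r$, and every
$(0,q+2)$-form $\phi$ is primitive. Weil's formula
\cite[Proposition 1.2.31]{Hu} therefore reads
\[
*\big(\phi\wedge(\partial\db r)^{n-2-q}\big)
=(-1)^{q(q-1)/2}\,i^q(-2i)^{n-2-q}(n-2-q)!\,\phi .
\]
In $\overline{C_q}$ substitute $\partial\db\rho^2=\partial\db r+O_1$ and
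$(\partial_z\db\rho^2)^q=(-2)^qq!\,\kappa_q$. By \eqref{sums} the result is
\[
\cL_q=\tfrac12c_nJ\cM_q+O(d^{4-2n}\delta^{-1}),\qquad
\cM_q=\db r\wedge\db\rho^2\wedge\kappa_q=\by\bx\kappa_q .
\]
First derivatives of the remainder are $\cS_2$. For a function $g$,
\[
\vartheta(g\cM)=g\,\vartheta\cM-(\db\bar g\wedge)^\dagger\cM,\qquad
\partial_z(g\cM)=g\,\partial_z\cM+\cM\,(\db_z\bar g\wedge)^\dagger .
\]
On the diagonal, only those derivatives of $\cM$ survive which fall on
$\db\rho^2$. Let $\be_1,\dots,\be_n$ denote exterior multiplication by an
orthonormal basis of $(0,1)$-forms at $z$, with $\by=\sqrt2\,\be_n$. Then, for
$\zeta=z$,
\[
\vartheta\cM_q-\partial_z\cM_{q-1}
=2\sum_{k<n}\big(\by\be_k\be_k^\dagger-\be_k^\dagger\by\be_k\big)
=2(n-1)\by .
\]
Since $\partial\psi=-\partial r+O_1$ and, by \eqref{T},
$\partial_z\psi=O(d)$, the derivatives which fall on $\psi$ contribute
$J_\psi\by^\dagger\by\bx$. In all other terms only the summand
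$\psi^{-1}P^{1-n}$ of $J$ matters, and this summand is the same for $q$ and
$q-1$. Using \eqref{x}, we arrive at
\begin{multline*}
\frac2{c_n}(\vartheta\cL_q-\partial_z\cL_{q-1})\equiv
J_\psi\,\by^\dagger\by\bx\\
+\frac{n-1}{\psi P^n}\Big(2P\by+(\bx^\dagger-\bp\by^\dagger)\by\bx
-\by\bx(\bx^\dagger+\psi\by^\dagger)\Big).
\end{multline*}
This includes the case $q=0$, as the adjoints annihilate functions. Now
\[
2P\by+\bx^\dagger\by\bx-\by\bx\bx^\dagger=(2P-|x|^2)\by
=2|\psi|^2\by+O(d^3),
\]
while $\by^\dagger\by\bx=2\bx\Pi+O_2$ and $\by\bx\by^\dagger=-2\bx\Pi'+O_2$.
So the right side is congruent to twice \eqref{right}.
\end{proof}

Theorem \ref{par} is now proved. From here on we use the original units.

\section{$Z$-operators and principal parts}\label{zop}

A \emph{$Z_m$-operator} is a finite sum of products of admissible or isotropic
operators of positive types, the types in each product adding up to at least
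$m$. (As in \cite[\S\S7--8]{EL}, $Z_1\circ Z_1$ counts as a $Z_2$.)

\begin{defn}[{\cite[\S6]{EL}}]\label{pp}
Let $A$ and $A^0$ be bounded on $L^2$. Then $A^0$ is a \emph{principal part of
$A$, of type $m$}, if $\gamma^LA^0$ is a $Z_m$-operator for some $L$, and if
for every $l$ there is an $L$ with
\begin{equation}\label{asym}
\gamma^L(A-A^0)=Z_{m+1}+\sum_\alpha Z_l^\alpha\circ A_\alpha ,
\end{equation}
where the sum is finite and the $A_\alpha$ are bounded on $L^2$.
\end{defn}

The first of the following two lemmas relates local operators to these
notions. The second shows that nothing is lost by cutting off with $\chi$.

\begin{lemma}\label{local}
Let $X$ or $X^*$ be local of type $m$ and weight $e$.

$i)$ There is an $M$ such that $\gamma^iX\gamma^{i'}$ is a $Z_m$-operator for
all integers $i,i'$ with $i+i'\ge M$.

$ii)$ If $\theta=\frac1p-\frac1s$ lies in $[0,\frac m{2n+2})$, then for all
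real $a$
\[
\|\gamma^{a+2n\theta}Xf\|_{L^s}\lesssim\|\gamma^{a+e}f\|_{L^p}.
\]
In particular $X$ is bounded on $L^2$ if $e\ge0$.
\end{lemma}

\begin{proof}
The arguments are symmetric in $\zeta$ and $z$, so let $X$ be local.

$i)$ As $(\gamma/\gamma^*)^{\pm1}=O_0$, we only have to multiply the kernel by
a high power of $\gamma^*$. We extend each of its terms by zero, using a
cut-off slightly wider than $\chi$. Now $\gamma^{*j}O_j=\sigma_j$, which
settles the isotropic terms. Any other term, of order $d^a\delta^b$, becomes
$\xi_2^*\sigma_jP^{-k}\fm$ with $a=j-2k$. The left side of \eqref{type} is
then
\[
2n+\min\{a+2b+2,\,a+b\},
\]
which is $\ge m$ by the definition of $\cS_m$. If $b\le0$, the term is
admissible as it stands.

If $b>0$, write $\fm=\fm_0\Phi^b$ with $\fm_0$ of degree $0$. In the units of
Section \ref{admis},
$|D^\alpha(\Phi^2/P)|\lesssim d^{-|\alpha|}\le\rho^{-|\alpha|}$. So as long as
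$b\ge2$ and $k\ge1$ we can absorb $\Phi^2/P$ in $\sigma_j$, without changing
$a+b$. If we reach $k=0$, we absorb the remaining power of $\Phi$ as well, and
the type is $\ge2n$. Otherwise at most one factor $\Phi$ is left. We write it
as $\sigma_1-r$ and obtain admissible terms of type $2n+a+b\ge m$.

$ii)$ In the units of Section \ref{admis}, complete $u=\sum r_j(z)w_j$ to
linear coordinates $(u,v)\in\mathbb C\times\mathbb C^{n-1}$ with
$|u|+|v|\simeq|w|$. Then $d\gtrsim|v|$, and $\delta\gtrsim|u|+|v|^2$ by Lemma
\ref{taylor}. For $1<\lambda<\frac{2n+2}{2n+2-m}$, integration in $u$ gives
\[
\int|\cS_m|^\lambda\,dV(\zeta)\lesssim
\int_{|v|\lesssim1}|v|^{(m-2-2n)\lambda+4}\,dV(v)\lesssim1 .
\]
The bound extends to $\lambda=1$ and holds for the isotropic terms. It also
holds for integration in $z$, where one takes $u=\sum r_j(\zeta)w_j$. Choose
$1/\lambda=1-\theta$. In the original units the kernel has $L^\lambda$-norm
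$\lesssim\gamma^{e-2n\theta}$ in either variable. As $\gamma\simeq\gamma^*$ on
$V$, the claim follows from Young's inequality: a kernel with uniformly
bounded $L^\lambda$-norms in each variable maps $L^p$ to $L^s$.
\end{proof}

\begin{lemma}\label{far}
Let $X$ have the kernel $(1-\chi)\cN_q$, $(1-\chi)\cT_q$ or
$((1-\chi)\cT_q)^*$. Then $X$ is bounded on $L^2$, and $\gamma^LX$ is a
$Z_3$-operator for large $L$.
\end{lemma}

\begin{proof}
On the support of $1-\chi$ we have $\gamma+\gamma^*\lesssim\rho$. Hence
$\gamma^j(1-\chi)$ and $\gamma^{*j}(1-\chi)$ are of class $\sigma_j$ for every
$j$. By \eqref{symb}, $r/\gamma=\xi_1$ and $\partial r/\gamma=\xi_0$. So apart
from the terms coming from $\Gamma_{0q}$, the kernels $\gamma^*\cN_q$ and
$\cT_q$ are sums of terms $\xi_0\xi_0^*\cE_0P^{-k}\overline\Phi^{-i}$ with
$k,i\ge0$. A factor $\sigma_j$ raises all types by $j$, which proves the
second claim.

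On the same set $P,|\Phi|\gtrsim\rho^2$, while $\partial r$ and the first
derivatives of $P$ and $\Phi$ are bounded by a multiple of $\rho$. Therefore
\[
|\cT_q|\lesssim\rho^{1-2n},\qquad |\cN_q|\lesssim\rho^{3-2n}/\gamma^* .
\]
The first bound is integrable. Convolution with $|w|^{3-2n}$ maps $L^2(D)$ to
$L^{2n/(n-2)}(D)$, and $1/\gamma\in L^n(D)$. H\"older's inequality completes
the proof.
\end{proof}

\section{Integral representations}\label{rep}

Let $K_q$, $K_q'$, $K_q''$, $R_q$ and $Q$ be the operators with the kernels
$\cK_q$, $\db\cK_q$, $\vartheta\cK_q$, $\cR_q$ and $\db(\chi\cB)$.

\begin{thrm}\label{ids}
For $1\le q\le n-2$,
\begin{align}
N_q&=K_q+R_qN_q,\label{r1}\\
\db^*N_q&=K'_{q-1}+R_{q-1}\,\db^*N_q
\qquad(\text{plus }QN_1\text{ if }q=1),\label{r2}\\
\db N_q&=(K'_q)^*+\db N_q\,R_q^*,\label{r3}
\end{align}
and for $1\le q\le n-3$,
\begin{equation}\label{r4}
\db N_q=K''_{q+1}+R_{q+1}\,\db N_q .
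\end{equation}
\end{thrm}

\begin{proof}
Let $\varphi$ be a smooth $(0,k)$-form with compact support in $D$, where
$0\le k\le n-2$, and put $g=\int\cK_k(\cdot,z)\varphi(z)\,dV(z)$. Then $g$ is
smooth on $\overline D$ and vanishes near the critical points. A form with
these two properties lies in $\Dom(\db^*)$ if it is tangential on
$\partial D$, and then $\db^*$ acts on it as $\vartheta$; this is the usual
local criterion at smooth boundary points \cite[Chapter I]{FK}. Thus, by
Theorem \ref{par}, $g\in\Dom(\square)$, $\db g=(K_k')^*\varphi$,
$\db^*g=(K_k'')^*\varphi$, and
\begin{equation}\label{test}
\varphi=\square g+R_k^*\varphi .
\end{equation}
For $k=0$ the right side contains the further term
$\beta=\int\chi\cB\varphi\,dV(z)$.

Let $f\in L^2_{0,q}(D)$. Since $f=\db\db^*N_qf+\db^*\db N_qf$, and the ranges
of $\db$ and $\db^*$ are orthogonal,
\[
(N_qf,\square g)=(f,g),\quad (\db^*N_qf,\square g)=(f,\db g),\quad
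(\db N_qf,\square g)=(f,\db^*g)
\]
for $k=q$, $q-1$, $q+1$ respectively. Also
$(\db^*N_1f,\beta)=(N_1f,\db\beta)=(QN_1f,\varphi)$. Pairing \eqref{test} with
$N_qf$, $\db^*N_qf$ and $\db N_qf$ therefore gives \eqref{r1}, \eqref{r2} and
\eqref{r4}. Applying $\db N_q$ to \eqref{test} gives \eqref{r3} on test forms,
and by continuity on $L^2$.
\end{proof}

\section{Asymptotic development and estimates}

\begin{proof}[Proof of Main Theorem \ref{mainpp}]
By Lemma \ref{local} $ii)$, local operators and their adjoints act on
$\bigcup_a\gamma^{-a}L^2$. Call a product $X_1\cdots X_k$ of such operators a
\emph{word}; its type is the sum of the types of the factors. If the word has
type $m$ and $L\ge kM$, then by Lemma \ref{local} $i)$
\begin{equation}\label{tele}
\gamma^LX_1\cdots X_k=(\gamma^LX_1\gamma^{-(k-1)M})\cdots
(\gamma^{2M}X_{k-1}\gamma^{-M})(\gamma^MX_k)
\end{equation}
is a $Z_m$-operator. Let $\cC_m$ be the class of operators which, for every
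$l$, are finite sums of words of type $\ge m$ and of terms $XA$, with $X$ a
word of type $\ge l$ and $A$ bounded on $L^2$. Composition on the left with a
local operator maps $\cC_m$ into $\cC_{m+1}$. So does composition on the right
with $R_q^*$, which is bounded.

If $A$ is bounded and $A=A'+RA$, with $A'\in\cC_m$ and $R$ local, then
\[
A=\sum_{i<l}R^iA'+R^lA\quad\text{for every }l,
\]
and so $A\in\cC_m$. Applied to \eqref{r1}, \eqref{r2} and \eqref{r4} in turn,
this shows that $N_q\in\cC_2$, $\db^*N_q\in\cC_1$ and $\db N_q\in\cC_1$.
Inserting these facts on the right of \eqref{r1}, \eqref{r2} and \eqref{r3},
we get
\[
N_q-K_q\in\cC_3,\qquad \db^*N_q-K'_{q-1}\in\cC_2,\qquad
\db N_q-(K'_q)^*\in\cC_2 .
\]
By \eqref{tele}, the operators $K_q$, $K'_{q-1}$ and $(K'_q)^*$ are thus
principal parts of $N_q$, $\db^*N_q$ and $\db N_q$, of types $m=2,1,1$. By
Theorem \ref{par} $iv)$ and Lemmas \ref{local} and \ref{far}, they differ from
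$N_q^0$, $\bT_{q-1}$ and $\bT_q^*$ by bounded operators which become
$Z_{m+1}$-operators when multiplied by a high power of $\gamma$. Hence
$N_q^0$, $\bT_{q-1}$ and $\bT_q^*$ satisfy Definition \ref{pp} as well.
\end{proof}

The restriction $q\le n-3$ entered only through \eqref{r4}, which is used only
for $c)$. So $a)$ and $b)$ also hold for $q=n-2$.

\begin{proof}[Proof of Main Theorem \ref{mainest}]
We may assume $s\ge p$. By \eqref{r1}, every $u\in\Dom(\square)$ satisfies
\[
u=\sum_{i\le n+1}R_q^iK_q\,\square u+R_q^{n+2}u .
\]
We use Lemma \ref{local} $ii)$ three times. First, $K_q$ has type $2$ and
weight $2$, and $2n(\frac1p-\frac1s)<2$, so
$\|\gamma^nK_qf\|_{L^s}\lesssim\|\gamma^nf\|_{L^p}$. Second, $R_q$ has weight
$0$, so it is bounded on $\gamma^{-n}L^s$. Third, $n+2$ steps with
$\theta=\frac1{2n+4}$ give
$\|\gamma^nR_q^{n+2}u\|_{L^\infty}\lesssim\|u\|_{L^2}$. This proves the second
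estimate, and the first is the case $u=N_qf$.
\end{proof}

\end{document}
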